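\documentclass[reqno]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PA}{\mathscr{P}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\NB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Convergence and Chaos for Block Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu and Wu proved that every orbit of a block map $B_\lambda$, $0\le\lambda\le1$, of an irreducible subfactor tends to zero or to a multiple of a biprojection. We find the rate in both cases, and we determine the values of $\lambda$ for which normalization always removes the zero alternative. For $\lambda\in\{0,1\}$ every normalized orbit converges, even for reducible subfactors, and a sum of two R\'enyi entropies is a strict Lyapunov function. For every other $\lambda$ the normalized block map has positive topological entropy on some finite cyclic group, and on some irreducible subfactor it has an open set of non-convergent orbits. We also show that the conjectured monotonicity of the Hirschman--Beckner entropy fails for every $\lambda$.
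\end{abstract}

\maketitle

\textbf{Keywords:} Subfactors, block maps, renormalization, R\'enyi entropy, topological entropy

\section{Introduction}

Migdal and Kadanoff proposed in the 1970s to renormalize a two-dimensional spin system by alternately convolving and squaring its Boltzmann weight \cite{Mig,Kad}. Their recursion is exact on a hierarchical lattice \cite{BerOst}. For compact Lie groups its convergence was studied by Ito \cite{Ito} and by M\"uller and Schiemann \cite{MulSch}.

Both operations make sense on the 2-box spaces $\PA_{2,\pm}$ of a subfactor planar algebra of index $\delta^2$. Jiang, Liu and Wu \cite{JLW19} used them to define the block maps $B_\lambda=\lambda B_1+(1-\lambda)B_0$, $0\le\lambda\le1$, where
\[
B_1(x)=\frac{\delta^2}{\|x\|_1\|x\|_2^2}(\overline{x^*}*x)(\overline{x}*x^*),\qquad
B_0(x)=\frac{\delta}{\|x\|_\infty\|x\|_2^2}(\overline{x}\,\overline{x^*})*(x^*x).
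\]
Their main theorem says that, when $\PA$ is irreducible, $B_\lambda^n(x)$ tends to zero or to a positive multiple of a biprojection. In \cite[\S9]{QFA} this is regarded as a quantum central limit theorem. We first make it quantitative.

\begin{theorem}[Proposition \ref{local}, Theorem \ref{rates}]\label{main1}
Let $\PA$ be irreducible, $0\le\lambda\le1$ and $0\ne x\in\PA_{2,\pm}$. Either $B^n_\lambda(x)$ tends to a positive multiple of a biprojection with error $O(\theta^{2^n})$ for some $\theta<1$, or $\|B_\lambda^n(x)\|_2$ lies between two positive geometric sequences tending to zero. The first case occurs on an open set, and each biprojection has a radius of attraction independent of $\PA$.
\end{theorem}

The block maps are homogeneous of degree one, and a Boltzmann weight matters only up to a scalar. So the limit zero says nothing about what happens to the model. At the critical point of the Ising model, for example, the orbit tends to zero along a fixed ray \cite[Theorem 1.2]{JLW19}. A complete limit theorem should therefore concern the \emph{normalized block map}
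\[
\NB_\lambda(x)=\frac{B_\lambda(x)}{\|B_\lambda(x)\|_2}.
\]
It takes values in the compact set $\Sigma$ of bi-positive unit vectors, that is, those $x$ with $\|x\|_2=1$ for which both $x$ and its Fourier transform $\F(x)$ are positive. Our main result is that such a limit theorem holds for all subfactors exactly when $\lambda\in\{0,1\}$.

\begin{theorem}[Theorem \ref{conv}]\label{main2}
Let $\PA$ be any subfactor planar algebra, irreducible or not, and let $\lambda\in\{0,1\}$. For every non-zero $x\in\PA_{2,\pm}$, the sequence $\NB_\lambda^n(x)$ converges to a bi-positive eigenvector of $B_\lambda$.
\end{theorem}

\begin{theorem}[Theorem \ref{chaos}]\label{main3}
Let $0<\lambda_0\le\frac12$. There are a cyclic group subfactor and an irreducible group--subgroup subfactor with the following properties for all $\lambda\in[\lambda_0,1-\lambda_0]$.
\begin{itemize}
\item[(1)] For both subfactors, $\NB_\lambda:\Sigma\to\Sigma$ has a point of least period $3k$ for every $k\ge1$, and its topological entropy is at least $\frac13\log\frac{1+\sqrt5}{2}$.
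\item[(2)] For the second subfactor, $\NB_\lambda^n(x)$ fails to converge for all $x$ in a non-empty open subset of $\PA_{2,+}$.
\end{itemize}
\end{theorem}

McKay, Berker and Kirkpatrick found chaotic renormalization trajectories in hierarchical models with competing ferromagnetic and antiferromagnetic bonds \cite{MBK}. In Theorem \ref{main3} all weights are positive and positive definite. The chaos comes from the ratio $\|x\|_1/\|x\|_\infty$, which sets the relative weight of the two terms of $B_\lambda$.

It is conjectured in \cite[Conjecture 7.8]{JLW19} that the block maps reduce the Hirschman--Beckner entropy, and the question is raised again for finite cyclic groups in \cite[\S9]{QFA}. For a unit vector $x$ this entropy is $H(|x|^2)+H(|\F(x)|^2)$, where $H$ is the von Neumann entropy. Let $H_\alpha(a)=\frac1{1-\alpha}\log tr_2(a^\alpha)$ denote the R\'enyi entropy.

\begin{theorem}[Propositions \ref{lyap} and \ref{HB}]\label{main4}
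For every $\lambda\in[0,1]$ there are a finite cyclic group and an $x\in\Sigma$ whose Hirschman--Beckner entropy is increased by $\NB_\lambda$. On the other hand, for every subfactor planar algebra and every $x\in\Sigma$,
\[
\NB_1\text{ decreases }H_{3/4}(x^2)+H_{3/2}(\F(x)^2),\qquad
\NB_0\text{ decreases }H_{3/2}(x^2)+H_{3/4}(\F(x)^2),
\]
and the decrease is strict unless $x$ is fixed.
\end{theorem}

For $0<\lambda<1$, the periodic orbits of Theorem \ref{main3} rule out any such strictly decreasing quantity.

The starting point for Theorem \ref{main2} is that $B_1$ is, up to scalars, a non-commutative form of Boyd's power method \cite{Boyd} for the norm of $\F:L^{3/2}\to L^3$. We pass from monotonicity to convergence by the \L ojasiewicz inequality, as is done for descent methods in \cite{AMA} and for tensor power methods in \cite{Usch}.

We fix notation in \S\ref{Sec:Pre}. In \S\ref{Sec:Rates} we find the rates. In \S\ref{Sec:Conv} we treat $\lambda\in\{0,1\}$, and in \S\ref{Sec:Chaos} we treat $0<\lambda<1$. In \S\ref{Sec:HB} we disprove the entropy conjecture. In \S\ref{Sec:Remarks} we discuss the set of orbits that tend to zero.

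\section{Preliminaries}\label{Sec:Pre}

\subsection{Notation}
We use the conventions of \cite{JLW19} and the numbering of its arXiv version. The spaces $\PA_{2,\pm}$ are finite dimensional $C^*$-algebras with Markov trace $tr_2$, and $\|x\|_t=tr_2(|x|^t)^{1/t}$. The Fourier transform $\F:\PA_{2,\pm}\to\PA_{2,\mp}$ is unitary for the $2$-norm, and
\[
\F(xy)=\F(x)*\F(y),\qquad \F(x)^*=\F^{-1}(x^*).
\]
The contragredient $\overline x=\F^2(x)$ is an involutive $*$-anti-automorphism. A biprojection is a non-zero projection whose Fourier transform is a multiple of a projection. If $\PA$ is irreducible, the Jones projection is minimal and central in $\PA_{2,\pm}$, and it lies below every biprojection.

A bi-positive $x$ satisfies $x=x^*=\overline x$, so
\begin{equation}\label{Bform}
B_\lambda(x)=\frac{\lambda\delta^2}{\|x\|_1\|x\|_2^2}(x*x)^2+\frac{(1-\lambda)\delta}{\|x\|_\infty\|x\|_2^2}\,x^2*x^2 .
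\end{equation}

Let $G$ be a finite abelian group and $\Gamma\le\mathrm{Aut}(G)$. An outer action of $G\rtimes\Gamma$ on a II$_1$ factor $\mathcal R$ gives an irreducible subfactor $\mathcal R\rtimes\Gamma\subset\mathcal R\rtimes(G\rtimes\Gamma)$. Its space $\PA_{2,+}$ is the algebra of $\Gamma$-invariant functions on $G$. The trace is summation over $G$, and $\delta\,x*y$ is the ordinary convolution, which we write $x\star y$. The group subfactor is the case $\Gamma=1$. Here \eqref{Bform} holds for all non-zero even functions $x\ge0$, and every bi-positive function satisfies $0\le x\le x(0)$.

\subsection{Previous results}

\begin{proposition}[{\cite[Theorem 4.1]{Liu16}, \cite[Proposition 7.3]{JLW19}}]\label{schur}
In any subfactor planar algebra, the convolution of positive 2-boxes is positive, and $B_\lambda(x)$ is bi-positive for all $x\ne0$.
\end{proposition}

Moreover $B_\lambda(x)\neq0$. Indeed $\F^{-1}(\overline{y^*}*y)=|\F^{-1}(y)|^2$, and we may take $y=x$ for $B_1$ and $y=x^*x$ for $B_0$. Thus $\NB_\lambda$ is well defined and continuous.

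\begin{proposition}\label{known}
Let $\PA$ be irreducible.
\begin{itemize}
\item[(1)] \cite[Theorems 4.8 and 4.13]{JLW16} We have $\|\F(x)\|_\infty\le\delta^{-1}\|x\|_1$, and $\|x*y\|_r\le\delta^{-1}\|x\|_t\|y\|_s$ whenever $1\le r,s,t\le\infty$ and $1+\frac1r=\frac1t+\frac1s$.
\item[(2)] \cite[Proposition 3.11]{JLW19} For a biprojection $P$, the set $\{a: a*P=\frac{tr_2(P)}{\delta}a\}$ is a $C^*$-algebra. It contains $P$.
\item[(3)] \cite[Proposition 7.4]{JLW19} For bi-positive $x$, we have $\F B_0(x)=B_1\F(x)$.
\end{itemize}
\end{proposition}

\begin{proposition}[\L ojasiewicz inequality \cite{Loj}]\label{loj}
If $f$ is real analytic near a point $z$ of a Euclidean space, then there are $\theta\in(0,1)$ and $C$ such that $|f(a)-f(z)|^\theta\le C\|\nabla f(a)\|$ for all $a$ near $z$.
\end{proposition}

\section{Rates of Convergence}\label{Sec:Rates}

In this section $\PA$ is irreducible. Given a biprojection $P$, put
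\[
tr=\frac{tr_2}{tr_2(P)},\qquad x\circ y=\frac{\delta}{tr_2(P)}\,x*y,\qquad \|w\|_P=\max\{tr|w|,\|w\|_\infty\}.
\]
Then $P\circ P=P$ and $\|P\|_P=1$. By Proposition \ref{known}(1), $\|\cdot\|_P$ is submultiplicative for the product and for $\circ$.

\begin{lemma}\label{rankone}
Let $L$ be left or right multiplication by $P$, and let $L'$ be $w\mapsto w\circ P$ or $w\mapsto P\circ w$. Then $LL'w=L'Lw=tr(Pw)P$.
\end{lemma}

\begin{proof}
Both $L$ and $L'$ are orthogonal projections that fix $P$. The range $\mathfrak A$ of $L'$ is a $C^*$-algebra, by Proposition \ref{known}(2) and its contragredient. A non-zero projection $q\in\mathfrak A$ satisfies $1=\|L'q\|_\infty\le tr(q)$. Hence $P$ is minimal in $\mathfrak A$.

The Jones projection defines a character $\chi$ with $\chi(P)=1$. For $a\in\mathfrak A$ put $b=Pa-\chi(a)P$. Then $bb^*\in P\mathfrak AP=\mathbb CP$ and $\chi(bb^*)=0$, so $b=0$. Taking adjoints gives $aP=\chi(a)P$ as well. Thus $LL'$ has range $\mathbb CP$, and both it and its adjoint $L'L$ fix $P$. So it is the orthogonal projection onto $\mathbb CP$.
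\end{proof}

\begin{proposition}\label{local}
Let $x=P+w$ be bi-positive, with $tr(Pw)=0$ and $\varepsilon=\|w\|_P<\frac1{15}$. For each $\lambda\in[0,1]$ there is $c>0$ such that $\|B_\lambda^n(x)-cP\|_P\le C(15\varepsilon)^{2^n}$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
By \eqref{Bform},
\[
B_\lambda(x)=\frac{\lambda\,(x\circ x)^2}{tr(x)\,tr(x^2)}+\frac{(1-\lambda)\,x^2\circ x^2}{\|x\|_\infty tr(x^2)}.
\]
The sum $a$ of the two scalar coefficients lies between $(1+\varepsilon)^{-3}$ and $(1-\varepsilon)^{-3}$. Expand both quartic expressions in $w$. The linear terms vanish by Lemma \ref{rankone}. Hence $B_\lambda(x)=a(P+u)$ with
\[
\|u\|_P\le(1+\varepsilon)^4-1-4\varepsilon\le7\varepsilon^2 .
\]
Write $P+u=(1+tr(Pu))(P+w_1)$. Then $tr(Pw_1)=0$ and $\|w_1\|_P\le14\varepsilon^2/(1-7\varepsilon^2)\le15\varepsilon^2$. By induction $B_\lambda^n(x)=c_n(P+w_n)$, where $c_n>0$, $15\|w_n\|_P\le(15\varepsilon)^{2^n}$ and $\log(c_{n+1}/c_n)=O(\|w_n\|_P)$. So $c_n$ converges to some $c>0$.

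It remains to check that $C$ is absolute. The sequence $\|B^n_\lambda(x)\|_2$ is non-increasing \cite[Proposition 7.5]{JLW19}, so $c_n\le1+\varepsilon$. This gives the bound while $(15\varepsilon)^{2^n}\ge\frac12$. For later $n$ it follows by summing the estimates for $\log(c_{j+1}/c_j)$ over $j\ge n$.
\end{proof}

\begin{theorem}\label{rates}
There are $0<\theta_0\le\theta_1<1$, depending only on $\PA$, such that for every $\lambda\in[0,1]$ and $x\neq0$ exactly one of the following holds:
\begin{itemize}
\item[(1)] $\|B_\lambda^n(x)-cP\|_2=O(\theta^{2^n})$ for some biprojection $P$, $c>0$ and $\theta<1$;
\item[(2)] $\theta_0\|B_\lambda^n(x)\|_2\le\|B_\lambda^{n+1}(x)\|_2\le\theta_1\|B_\lambda^n(x)\|_2$ for all $n\ge1$.
\end{itemize}
The set of $x$ satisfying (1) is open.
\end{theorem}

\begin{proof}
For $x\in\Sigma$, Proposition \ref{known}(1) gives
\[
\|(x*x)^2\|_2\le\|x*x\|_\infty\|x*x\|_2\le\delta^{-1}\|\F(x)^2\|_2\le\delta^{-1}\|\F(x)\|_\infty\le\delta^{-2}\|x\|_1 .
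\]
Thus $\|B_1(x)\|_2\le1$. Suppose equality holds. The third inequality shows that $\F(x)$ is a multiple of a projection, so $x*x$ is a multiple of $x$. The first then shows that $x$ is a multiple of a projection. By Proposition \ref{known}(3) and convexity, $\|B_\lambda(x)\|_2<1$ for every $\lambda$ unless $x$ is a multiple of a biprojection.

Let $\mathcal O\subset\Sigma$ consist of the positive multiples of the elements in Proposition \ref{local}, for all $P$. It is relatively open and contains all normalized biprojections. If the normalized orbit enters $\mathcal O$, which is an open condition on $x$, then (1) holds. Otherwise (2) holds, because $\|B_\lambda(x)\|_2$ is continuous with values in $(0,1)$ on the compact set $[0,1]\times(\Sigma\setminus\mathcal O)$.
\end{proof}

\begin{remark}
The exponent $2^n$ is optimal. On $\mathbb Z_2$, the map $B_\lambda$ sends $(1,t)$ to a multiple of $(1,t')$ with $t'\sim2(1+\lambda)t^2$ as $t\to0$.
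\end{remark}

\section{Convergence of Normalized Orbits}\label{Sec:Conv}

In this section $\PA$ need not be irreducible. Let $V_\pm=\{a\in\PA_{2,\pm}:a=a^*=\overline a\}$. These are Euclidean spaces for the inner product $tr_2(ab)$, and they are closed under $(a,b)\mapsto ab+ba$. The Fourier transform exchanges them isometrically, and $\F^2=1$ on them. Hence
\begin{equation}\label{symm}
tr_2(\F(a)b)=tr_2(a\F(b)),\qquad a\in V_\pm,\ b\in V_\mp .
\end{equation}

We split $B_1$ into two half steps. Write $\propto$ for equality up to a positive scalar. For $x\in\Sigma$, define
\[
x_0=\frac{x^{1/2}}{\|x^{1/2}\|_3},\qquad \sigma_k=\|\F(x_k^2)\|_3,\qquad x_{k+1}=\frac{\F(x_k^2)}{\sigma_k}.
\]
Then $x_0$ is positive and $x_1\propto\F(x)$ is bi-positive. Since $x_{k+1}\propto\F(x_k)*\F(x_k)$ and $\F(x_{k+1})\propto x_k^2$, Proposition \ref{schur} shows that all later $x_k$ are bi-positive. All $x_k$ lie in $V_\pm$, and $tr_2(x_k^3)=1$. Moreover $x_{k+2}\propto x_k^2*x_k^2$, so
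\begin{equation}\label{half}
x_{2n}^2\propto B_1^n(x),\qquad \sigma_{2n}=\frac{\|\F(B_1^n(x))\|_3}{\|B_1^n(x)\|_{3/2}} .
\end{equation}

\begin{lemma}\label{gain}
The sequence $\sigma_k$ is non-decreasing and bounded. With $d_k=(\sigma_{k+1}-\sigma_k)^{1/2}$, there is $C$ such that
\[
\|x_k(x_k-x_{k+2})\|_2\le Cd_k,\qquad \|x_k^2-x_{k+2}^2\|_2\le Cd_k .
\]
\end{lemma}

\begin{proof}
Put $a=x_k$ and $b=x_{k+2}$. By \eqref{symm},
\[
\sigma_k=tr_2(\F(a^2)x_{k+1}^2)=tr_2(a^2\F(x_{k+1}^2))=\sigma_{k+1}tr_2(a^2b).
\]
By cyclicity of the trace,
\[
tr_2\big((a-b)^2(2a+b)\big)=tr_2(2a^3-3a^2b+b^3)=3-3\,tr_2(a^2b).
\]
Therefore
\[
\sigma_{k+1}-\sigma_k=\frac{\sigma_{k+1}}3\Big(2\|a^{1/2}(a-b)\|_2^2+\|(a-b)b^{1/2}\|_2^2\Big)\ge0 .
\]
The $x_k$ and the $\sigma_k$ are bounded, since the dimension is finite, and $\sigma_{k+1}\ge\sigma_0>0$. So $a(a-b)$ and $(a-b)b$ have $2$-norm $O(d_k)$. Their sum is $a^2-b^2$.
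\end{proof}

\begin{proposition}\label{lyap}
Let $\mathcal H_1(x)=H_{3/4}(x^2)+H_{3/2}(\F(x)^2)$ and $\mathcal H_0(x)=\mathcal H_1(\F(x))$. For $\lambda\in\{0,1\}$ and $x\in\Sigma$ we have $\mathcal H_\lambda(\NB_\lambda(x))\le\mathcal H_\lambda(x)$, with equality only if $\NB_\lambda(x)=x$.
\end{proposition}

\begin{proof}
We have $\mathcal H_1(x)=6\log(\|x\|_{3/2}/\|\F(x)\|_3)$. By \eqref{half}, $\mathcal H_1(x)=-6\log\sigma_0$ and $\mathcal H_1(\NB_1(x))=-6\log\sigma_2$. Lemma \ref{gain} gives $\sigma_2\ge\sigma_0$, and equality forces $x_2^2=x_0^2$. The case $\lambda=0$ follows, since $\F\NB_0=\NB_1\F$ on $\Sigma$ by \eqref{Bform}.
\end{proof}

\begin{theorem}\label{conv}
Let $\lambda\in\{0,1\}$ and $x\ne0$. Then $\NB_\lambda^n(x)$ converges to some $z\in\Sigma$. Moreover $B_\lambda(z)=\nu z$, where $\nu=\lim_n\|B_\lambda^{n+1}(x)\|_2/\|B^n_\lambda(x)\|_2>0$.
\end{theorem}

\begin{proof}
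After one step we may assume $x\in\Sigma$. By $\F\NB_0=\NB_1\F$ we may assume $\lambda=1$. Consider the rational function
\[
f(a)=\frac{tr_2(\F(a^2)^3)}{tr_2(a^3)^2}
\]
on $V_+$ and $V_-$. We have $f(x_k)=\sigma_k^3$. With $a=x_k$ and $b=x_{k+2}$, the derivative of $f$ at $a$ in the direction $h$ is
\[
3\sigma_k^2\,tr_2\big(x_{k+1}^2\F(ah+ha)\big)-6\sigma_k^3\,tr_2(a^2h).
\]
By \eqref{symm}, this means that
\[
\nabla f(x_k)=3\sigma_k^2\big(\sigma_{k+1}(ab+ba)-2\sigma_ka^2\big).
\]
So $\|\nabla f(x_k)\|_2=O(d_k+d_k^2)=O(d_k)$ by Lemma \ref{gain}.

Let $\sigma=\lim\sigma_k$ and $e_k=\sigma-\sigma_k$. The accumulation points of $(x_k)$ form a compact set on which $f=\sigma^3$ and near which $f$ is analytic. Cover this set by finitely many neighborhoods as in Proposition \ref{loj}, and take the largest exponent $\theta$. We obtain $e_k^\theta\le Cd_k$ for all large $k$. If some $e_k$ vanishes, then so do all later $d_k$. Otherwise concavity gives
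\[
e_k^{1-\theta}-e_{k+1}^{1-\theta}\ge(1-\theta)e_k^{-\theta}d_k^2\ge\frac{1-\theta}{C}\,d_k
\]
for large $k$. In both cases $\sum d_k<\infty$. By Lemma \ref{gain}, $x_{2n}^2$ converges, and its limit has $\frac32$-norm one. By \eqref{half}, $\NB_1^n(x)$ converges. The last assertion follows by continuity.
\end{proof}

For irreducible $\PA$, the results of \S\ref{Sec:Rates} show that $\nu\le1$. They also show that $B_\lambda^n(x)\to0$ exactly when $\nu<1$, and that this happens exactly when $z$ is not a multiple of a biprojection.

\section{Periodic Orbits and Chaos}\label{Sec:Chaos}

Put $\mu=(1-\lambda)/\lambda$. On a finite abelian group write $Q(x)=x^2\star x^2$. For even $x\ge0$,
\begin{equation}\label{feedback}
B_\lambda(x)\propto(x\star x)^2+\mu\frac{\|x\|_1}{\|x\|_\infty}Q(x).
\end{equation}
We use functions that resemble the indicator of a union of many subgroups, with a tall spike near the origin. The second term of \eqref{feedback} feeds the spike, while a taller spike weakens that term. We arrange for part of this feedback to arrive one step late.

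\subsection{A union of many subgroups}
Fix a finite abelian group $E$, a function $\zeta$ on $E$, and constants $\alpha>0$ and $M>1$, and suppose $0\le\mu\le M$. Let $m\to\infty$ along a sequence and put $N=m^5/\alpha$. For each $m$, suppose we have subgroups $K_1,\dots,K_m\le E$ and finite abelian groups $A_1,\dots,A_m$ with
\begin{equation}\label{data}
\frac1m\sum_i\one_{K_i}\to\zeta,\qquad \max_i\Big|\frac{|A_i||K_i|}{N}-1\Big|\to0 .
\end{equation}
Choose $\eta=\eta_m\to0$ with $\eta\ge m^{-1/2}$ such that the maximum in \eqref{data} is $o(\eta)$.

Let $G=A_1\times\dots\times A_m\times E$. Write its elements as $(a,g)$ with $g\in E$, and let $|a|$ be the number of non-zero coordinates of $a$. Let $\Omega_i=(A_i\setminus\{0\})\times K_i\subset G$ and $\omega_i=\one_{\Omega_i}$. For $x\ge0$ on $G$, let $c_i(x)$ be the mean of $x$ over $\Omega_i$, and put
\[
T(g)=\frac{x(0,g)}{m^2},\qquad \tau=T(0),\qquad s=\frac{\|x\|_1}{mN}-1,\qquad \rho=\frac{\mu(1+s)}{\tau}.
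\]
Let $X$ be the set of even functions with $0\le x\le x(0)$ and $c_1(x)=1$ such that
\begin{equation}\label{X}
\begin{gathered}
|c_i(x)-1|\le\eta,\qquad M^{-1}\le\tau\le M,\qquad s\le M,\\
\Big|x-\sum_ic_i(x)\omega_i\Big|\le\eta\ \text{ on }\{|a|=1\},\qquad x\le m^{-5}\ \text{ on }\{|a|\ge2\}.
\end{gathered}
\end{equation}
We normalize the block map by $F(x)=B_\lambda(x)/c_1(B_\lambda(x))$.

\begin{lemma}\label{star}
Uniformly in $x\in X$ and $\mu$, the function $x'=F(x)$ and its data $s',T'$ satisfy
\begin{gather*}
x'=\sum_ic_i(x)^4\omega_i+o(\eta)\ \text{ on }\{|a|=1\},\qquad x'=O(m^{-6})\ \text{ on }\{|a|\ge2\},\\
s'=\rho+o(1),\qquad T'=\zeta^2+\alpha\rho\,Q(T)+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{feedback}, $x'$ is a multiple of
\[
\tilde x=\frac{(x\star x)^2}{N^2}+\frac{\rho}{mN}Q(x),\qquad\text{where }\rho=O(1).
\]
It suffices to prove the estimates for $\tilde x$, because the first of them gives $c_1(\tilde x)=1+o(\eta)$.

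Write $x=x_0+x_1+x_2$ according to $|a|=0$, $|a|=1$, $|a|\ge2$. We have $\|x\|_1=O(m^6)$ and $\|x\|_2^2=(1+o(1))mN$. Hence, everywhere on $G$,
\[
x_2\star x=O(m),\qquad x_2^2\star x^2=O(m^{-4}).
\]
The function $x_0\star x_0$ is $O(m^4)$, and it and $Q(x_0)$ are supported on $\{a=0\}$. The functions $x_0\star x_1=O(m^2)$ and $x_0^2\star x_1^2=O(m^4)$ are supported on $\{|a|=1\}$.

\emph{The region $|a|\ge2$.} The sums defining $x_1\star x_1$ and $Q(x_1)$ have at most $2|E|$ non-zero terms. So $x\star x=O(m)$, $Q(x)=O(1)$ and $\tilde x=O(m^{-6})$.

\emph{The region $a\in A_i\setminus\{0\}$.} Only the restriction of $x_1$ to $(A_i\setminus\{0\})\times E$ contributes to $x_1\star x_1$ and $Q(x_1)$. Write this restriction as $c_i\omega_i+w$, where $|w|\le\eta$ and $\sum_{\Omega_i}w=0$. For $g\in K_i$,
\[
\omega_i\star\omega_i=|A_i||K_i|+O(1),\qquad \omega_i\star w=-\sum_{k\in K_i}w(a,k)=O(1),\qquad w\star w=O(N\eta^2).
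\]
So $x\star x=N(c_i^2+o(\eta))$. For $g\notin K_i$ we have $x\star x=O(N\eta)$. In both cases $Q(x)=O(N)$, which contributes $O(1/m)=o(\eta)$ to $\tilde x$. Thus $\tilde x=c_i^4\omega_i+o(\eta)$.

\emph{The region $a=0$.} Here
\[
x_1\star x_1=\sum_i(|A_i|-1)\big(|K_i|\one_{K_i}+O(\eta)\big)=mN(\zeta+o(1)),
\]
and $Q(x)=m^8Q(T)+O(m^6)$. Since $m^5/N=\alpha$, this gives the formula for $T'$.

Finally, the three regions contribute $O(m)\|x\|_1^2=O(m^{13})$, $(1+o(1))mN^3$ and $O(m^{12})$, respectively, to $\sum(x\star x)^2$. Also $\sum Q(x)=\|x\|_2^4$. Since $mN^3$ has order $m^{16}$, we get $\|\tilde x\|_1=mN(1+\rho+o(1))$.
\end{proof}

\subsection{A delay}
Fix $W>1$ and let $v\to\infty$. Let $E_1=C_1\times\dots\times C_L$, where $L=\lceil v^{3/5}\log W\rceil$ and the $C_l$ are abelian groups with $|C_l|\sim v$ uniformly in $l$. For $u=(u_l)\in(0,1]^L$ put
\[
\phi_u(g)=\prod_{l:\,g_l\ne0}u_l .
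\]
Let $t\sim v^{-7/20}$ be a number, viewed as a constant vector. Define
\[
f=\phi_t/\|\phi_t\|_4,\qquad \psi=Q(f).
\]

\begin{lemma}\label{delay}
We have $\psi>0$, $\psi(0)=1$, $\max_{g\neq0}\psi(g)\to0$, $\|\psi\|_4^4\to W$ and $\|\phi_t\|_4\to\infty$. For fixed $C$, uniformly over $0\le\gamma\le C$ and even real functions $Y$ with $|Y|\le C\psi$,
\[
Q(\gamma f+Y)=\gamma^4\psi+\|Y\|_4^4\one_{\{0\}}+o(1)\psi .
\]
\end{lemma}

\begin{proof}
On a single factor of order $d+1$,
\begin{equation}\label{potts}
\phi_u\star\phi_{u'}=(1+duu')\,\phi_{u''},\qquad u''=\frac{u+u'+(d-1)uu'}{1+duu'} .
\end{equation}
The number $u''$ is non-decreasing in $u$ and $u'$, since $\partial u''/\partial u=(1-u')(1+du')/(1+duu')^2$.

Apply \eqref{potts} in each factor. We get $\psi=\phi_{t'}$ with $t'_l\sim v^{-2/5}$, and $Q(\psi)=\|\psi\|_4^4\,\phi_{t''}$ with $t''_l\sim v^{-3/5}$. Furthermore
\[
\log\|\psi\|_4^4\sim Lv^{1-8/5}\to\log W,\qquad Z:=\log\|\phi_t\|_4^4\sim Lvt^4\sim v^{1/5}\log W\to\infty .
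\]

Now expand $Q(\gamma f+Y)$. The term without $Y$ is $\gamma^4\psi$. The term without $f$ is $Q(Y)$. It equals $\|Y\|_4^4$ at $0$, and elsewhere it is at most $C^4Q(\psi)=o(1)\psi$, because $t''_l/t'_l\to0$.

Every other term is bounded by a constant times some $(h_1h_2)\star(h_3h_4)$, in which $j\in\{1,2,3\}$ of the factors equal $f$ and the others equal $\psi$. By \eqref{potts}, monotonicity and $t'_l\le t$, this is at most
\[
e^{-jZ/4}\prod_l\big(1+|C_l|t^3t'_l\big)\,\psi\le e^{-Z/4+o(Z)}\psi .\qedhere
\]
\end{proof}

\subsection{Reduction to a map of the plane}
From now on $\lambda\in[\lambda_0,1-\lambda_0]$. Let $\Lambda$ be large, and put
\[
W=\Lambda^{25},\qquad\beta=\Lambda^{-34},\qquad M=\Lambda^{13}.
\]
We take $E=E_1\times E_2$ for a further group $E_2$, and $\alpha=\beta/|E_2|$. The parameters $\Lambda$, $v$, $|E_2|$, $m$ are chosen in this order, each large in terms of the previous ones. We require, for $g\in E_1$ and $0\ne h\in E_2$,
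\begin{equation}\label{zeta}
\zeta(g,0)^2=\phi_t(g),\qquad\zeta(g,h)^2=\epsilon^2\phi_t(g)=\gamma f(g),\qquad \tfrac12\le\gamma\Lambda^{-41/4}\le4 .
\end{equation}
Here $\gamma=\epsilon^2\|\phi_t\|_4$, so $\epsilon$ is small when $v$ is large. We realize \eqref{data} and \eqref{zeta} in two ways, each with a group $\Gamma$ of automorphisms of $G$.

\smallskip
\noindent\emph{The cyclic model.} Take $t=v^{-7/20}$ and $\gamma=\Lambda^{41/4}$. Consider the random product subgroup of $E$ that contains each $C_l$ with probability $\sqrt t$ and $E_2$ with probability $\epsilon$, independently. The expectation of its indicator is $\zeta$. Choose $K_1,\dots,K_m$ whose empirical distribution tends to its law. Take all of $C_l$, $E_2$, $A_i$ of distinct prime orders. The prime number theorem allows this, because $L=O(v^{3/5})$ and $m=O(N^{1/5})$. Then $G$ is cyclic. Let $\Gamma=\mathrm{Aut}(G)$, which preserves each $\Omega_i$.

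\smallskip
\noindent\emph{The symmetric model.} Take $v=2^{40r}$, $C_l=\mathbb F_2^{40r}$ and $E_2=\mathbb F_2^d$. Let $\mathcal K$ be the set of products of a subspace of codimension $7r$ in each $C_l$ and a subspace of codimension $j$ in $E_2$. The average of $\one_K$ over $K\in\mathcal K$ is $\zeta$, with
\[
\sqrt t=\frac{2^{33r}-1}{2^{40r}-1},\qquad\epsilon=\frac{2^{d-j}-1}{2^d-1}.
\]
Choose $j$ with $1\le4^{-j}\|\phi_t\|_4\Lambda^{-41/4}<4$. Then \eqref{zeta} holds for large $d$. Let the $K_i$ list each member of $\mathcal K$ exactly $\ell$ times, and let all $A_i=\mathbb F_2^b$. As $b\to\infty$, choose $\ell$ so that $m=\ell|\mathcal K|\sim(\alpha2^b|K_1|)^{1/5}$. The group $\Gamma=\prod_lGL(C_l)\times GL(E_2)\times S_\ell$ acts on $E$, and it permutes the factors $A_i$, which are indexed by $\mathcal K\times\{1,\dots,\ell\}$. It permutes the sets $\Omega_i$ transitively.

\smallskip
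In either model put
\[
\pi(x)=(p(x),y(x))=(-\log_\Lambda s,\ \log_\Lambda\tau),\qquad
Y_{s,\tau}=(\tau-1)\one_{\{0\}}+\beta\gamma^4s\,(\psi-\one_{\{0\}}).
\]
Let $U$ be the set of $\Gamma$-invariant $x\in X$ with $s>0$, $\pi(x)\in[-1,13]^2$ and
\begin{equation}\label{U}
|T(g,h)-\zeta(g,h)^2-Y_{s,\tau}(g)|\le\psi(g)\qquad\text{for all }(g,h)\in E .
\end{equation}
The quantities $c_i,s,\tau,T$ are affine in $x\ge0$. So the preimage in $U$ of a closed rectangle under $\pi$ is compact and convex.

In the cyclic model the coordinates $c_i$ are unstable, and we shall need to adjust them. There let $\mathcal C=\{c\in[1-\eta,1+\eta]^m:c_1=1\}$. In the symmetric model let $\mathcal C=\{(1,\dots,1)\}$. For $x\in U$ and $c\in\mathcal C$ put
\[
F_c(x)=F(x)+\sum_i\big(c_i-c_i(F(x))\big)\omega_i .
\]
In the symmetric model $F_c=F$, by transitivity. For $y\in[\frac1{100},2]$, let $F_{c,y}(x)$ be obtained from $F_c(x)$ by adding the multiple of $\one_{E_2}$ that makes $\tau=\Lambda^y$. Finally, define a piecewise linear map $\Psi(p,y)=(p',y')$ by
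\[
p'=y+\min\{0,p\},\qquad y'=\max\big\{0,\ \max\{7,\,19-4p,\,4y-34\}-p'\big\}.
\]

\begin{proposition}\label{shadow}
Given $0<\vartheta<\frac12$, the parameters can be chosen so that the following holds for all $\lambda\in[\lambda_0,1-\lambda_0]$.
\begin{itemize}
\item[(1)] $\pi(U)\supset[-1,13]\times[0,13]$.
\item[(2)] If $x\in U$ and $\Psi(\pi(x))\in[-\frac12,\frac{25}2]^2$, then $F_c(x)\in U$, the inequality \eqref{U} is strict for $F_c(x)$, and $\pi(F_c(x))$ differs from $\Psi(\pi(x))$ by less than $\vartheta$ in each coordinate.
\item[(3)] For the same $x$, we have $F_{c,y}(x)\in U$, and its $p$-coordinate obeys the same estimate.
\end{itemize}
\end{proposition}

\begin{proof}
Here $o(1)$ is a quantity that, for fixed $\Lambda$, becomes uniformly as small as we wish when $v$, $|E_2|$, $m$ are chosen large in this order. For $s\le\Lambda$, condition \eqref{U} implies
\begin{equation}\label{small}
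|T(g,h)|=o(1)\qquad\text{for }g\ne0 .
\end{equation}

(1) Given $s$ and $\tau\ge1$, let $x=m^2(\zeta^2+Y_{s,\tau})$ on $\{a=0\}$ and $x=\sum\omega_i$ on $\{|a|=1\}$. These two parts have total mass $(1+o(1))mN$. On $\{|a|\ge2\}$ let $x$ be the positive constant that makes $\|x\|_1=(1+s)mN$. This set has at least a constant times $m^{12}$ points, so the value there is $O(m^{-6})$. By \eqref{small} and $\epsilon<1$ we have $x\le x(0)$. Thus $x\in U$.

(2) By $\Gamma$-invariance, $T(\cdot,h)$ is the same for all $h\ne0$. Write it as $\gamma f+Y$. Then $|Y-Y_{s,\tau}|\le\psi$, so $|Y|\le C\psi$ with $C$ depending only on $\Lambda$. In the sum
\[
Q(T)(\cdot,h)=\sum_{h'\in E_2}T(\cdot,h')^2\star T(\cdot,h-h')^2,
\]
all but at most two terms equal $Q(\gamma f+Y)$, and every term is at most $|E_1|M^4$. Hence $\alpha Q(T)(\cdot,h)=\beta Q(\gamma f+Y)+o(1)\psi$. Here we use that $\psi>0$ is fixed before $|E_2|$ and $m$ are chosen.

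Let $s',\tau',T'$ be the data of $F_c(x)$. Passing from $F(x)$ to $F_c(x)$ changes $s'$ by $O(\eta)$ and does not change $T'$. Lemmas \ref{star} and \ref{delay} now give $s'=\rho+o(1)$ and
\[
T'(g,h)=\zeta(g,h)^2+\beta\rho\big(\gamma^4\psi(g)+\|Y\|_4^4\one_{\{0\}}(g)\big)+o(1)\psi(g).
\]
In particular,
\begin{equation}\label{next}
\tau'=1+\beta\rho(\gamma^4+\|Y\|_4^4)+o(1),\qquad T'-\zeta^2-Y_{s',\tau'}=o(1)\psi .
\end{equation}

Write $\asymp$ for equality up to factors depending only on $\lambda_0$. We have $\|Y-Y_{s,\tau}\|_4^4\le2\Lambda^{25}$, $\gamma^4\asymp\Lambda^{41}$ and $\beta\gamma^4\asymp\Lambda^7$. Therefore
\[
\gamma^4+\|Y\|_4^4\asymp\Lambda^{41}+\tau^4+\Lambda^{25}(\Lambda^7s)^4 .
\]
It follows that
\[
s'\asymp\frac{\max\{1,s\}}{\tau},\qquad \tau'\asymp1+s'\big(\Lambda^7+\Lambda^{19}s^4+\Lambda^{-34}\tau^4\big).
\]
Taking logarithms gives $\pi(F_c(x))=\Psi(\pi(x))+O(1/\log\Lambda)$. The error is less than $\vartheta$ for large $\Lambda$, and then $\pi(F_c(x))\in(-1,13)^2$.

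Now \eqref{X} follows from Lemma \ref{star}, and \eqref{U} follows from \eqref{next}. Since $F(x)$ is bi-positive, it is non-negative and largest at $0$. The same is true of $F_c(x)$, whose modified values are close to $1$. So $F_c(x)\in U$.

(3) Adding the multiple of $\one_{E_2}$ changes $s'$ by $o(1)$ and preserves the second relation in \eqref{next}. Now $\tau'=\Lambda^y\ge2$, and $T'(0,h)=\tau'-1+\epsilon^2+o(1)\in[0,\tau']$ for $h\neq0$. Together with \eqref{small}, this shows that $F_{c,y}(x)$ is non-negative and largest at $0$. The other conditions are unaffected.
\end{proof}

\subsection{The dynamics}
Let $D=[4,13]\times[-\frac1{100},\frac94]$. For $(p,y)\in D$ put $y^+=\max\{y,0\}$ and $z=12-4y+y^+\in[5.25,12.04]$. The first three iterates of $\Psi$ are
\begin{equation}\label{three}
(p,y)\mapsto(y,\,7-y)\mapsto(7-y^+,\,z)\mapsto\big(z,\,\max\{0,\,7-z,\,3z-34\}\big).
\end{equation}
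So $\Psi^3(D)\subset[5.25,12.04]\times[0,2.12]$. For $y\ge0$, the second coordinate of $\Psi^3(p,y)$ is
\[
\Theta(y)=\max\{0,\ 3y-5,\ 2-9y\}.
\]
Let $I=[\frac1{100},\frac29]$ and $J=[\frac53,\frac{11}6]$. The map $\Theta$ is affine on each of them, with slopes $-9$ and $3$. The interval $\Theta(I)=[0,1.91]$ contains the $\frac1{100}$-neighborhoods of $I$ and $J$. The interval $\Theta(J)=[0,\frac12]$ contains that of $I$.

Since $\Psi$ is Lipschitz, we can fix $\vartheta$ so that up to three steps, each with error less than $\vartheta$, produce a total error less than $\frac1{100}$. Choose the parameters by Proposition \ref{shadow}, and let $U_0=U\cap\pi^{-1}(D)$. Starting from $U_0$, the proposition applies to three successive maps $F_c$. The resulting points follow \eqref{three} within $\frac1{100}$, and the third lies in $U$ over the interior of $D$.

\begin{theorem}\label{chaos}
The group subfactor of $G$ in the cyclic model, and the subfactor of $\Gamma\subset G\rtimes\Gamma$ in the symmetric model, have the properties stated in Theorem \ref{main3}.
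\end{theorem}

\begin{proof}
The map $x\mapsto x/\|x\|_2$ is a homeomorphism from the compact set $U$ onto its image, and it intertwines $F$ with $\NB_\lambda$. So we may work with $F$.

\emph{The open set.} In the symmetric model $F^3(U_0)\subset U_0\ne\emptyset$. Along an orbit starting in $U_0$ we have $y\le\frac94$ at the times $3j$ and $y>4$ at the times $3j+1$. Such an orbit does not converge.

Fix $x\in U_0$. By Lemma \ref{star} and Proposition \ref{shadow}, $F^3(x)$ satisfies \eqref{X} and \eqref{U} strictly, and $\pi(F^3(x))$ is interior to $D$. So $F(x')$ satisfies these conditions for all $x'\in\PA_{2,+}$ near $F^2(x)$. It satisfies the remaining conditions automatically, being bi-positive and $\Gamma$-invariant with $c_1=1$. Hence $F(x')\in U_0$. This proves (2).

\emph{Periodic orbits.} We use a covering argument of the kind in \cite{ZG}, valid in both models. Let $(I_j)_{j\in\mathbb Z/k}$ be a cyclic word in $I,J$ with no two consecutive letters $J$. Let $\kappa_j$ be the slope of $\Theta$ on $I_j$. Consider the non-empty compact convex set of tuples
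\[
x_0\in U_0\text{ with }y(x_0)\in I_0,\qquad c^1,\dots,c^{3k-1}\in\mathcal C,\qquad y^j\in I_j\quad(0<j<k).
\]
Given a tuple, put $c^0=c^{3k}=c(x_0)$ and $y^0=y^k=y(x_0)$, where $c(x)=(c_i(x))_i$. For $0<i<3k$, let $x_i=F_{c^i,y^j}(x_{i-1})$ if $i=3j$, and $x_i=F_{c^i}(x_{i-1})$ otherwise. By induction $x_i\in U$ and $x_{3j}\in U_0$. For $0\le i<3k$ and $0\le j<k$ define
\[
\tilde c^{\,i}=c^i+\frac{c^{i+1}-c(F(x_i))}{4},\qquad
\tilde y^j=y^j+\frac{y^{j+1}-y(F(x_{3j+2}))}{\kappa_j}.
\]
By Lemma \ref{star}, $\tilde c^{\,i}-1=\frac14(c^{i+1}-1)+o(\eta)$, so $\tilde c^{\,i}\in\mathcal C$ for large $m$. Since $|y(F(x_{3j+2}))-\Theta(y^j)|<\frac1{100}$, the covering properties of $\Theta$ give $\tilde y^j\in I_j$. Put $\tilde x_0=F_{\tilde c^0,\tilde y^0}(x_{3k-1})\in U_0$.

We have defined a continuous map from the set of tuples to itself. By Brouwer's theorem it has a fixed point. There $\tilde x_0=x_0$ gives $\tilde c^0=c^0$ and $\tilde y^0=y^0$. Hence $c^{i+1}=c(F(x_i))$ and $y^{j+1}=y(F(x_{3j+2}))$ for all $i$ and $j$, so all the adjustments vanish. Thus $F^{3k}(x_0)=x_0$ and $y(F^{3j}(x_0))\in I_j$ for all $j$. The point $x_0$ is bi-positive, since it is a value of $F$.

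On such an orbit $y>4$ exactly at the times not divisible by $3$. So the word $I$ gives least period $3$, and the word $JI^{k-1}$ gives least period $3k$ for $k\ge2$. The compact sets $\{y\in I\}$ and $\{y\in J\}$ in $U$ are at a distance $\Delta>0$. Distinct words of length $k$ therefore give points whose orbits are at least $\Delta$ apart at some time less than $3k$. The number of such words is asymptotic to $(\frac{1+\sqrt5}2)^k$. This gives the entropy bound in (1).
\end{proof}

\section{The Hirschman--Beckner Entropy}\label{Sec:HB}

\begin{proposition}\label{HB}
For every $\lambda\in[0,1]$ there are a finite cyclic group and an $x\in\Sigma$ such that $\NB_\lambda(x)$ has larger Hirschman--Beckner entropy than $x$.
\end{proposition}

\begin{proof}
Let $k\in\{2,3\}$ and $q\to\infty$. Take distinct primes $p_1,\dots,p_{k-1}\sim q$ and $p_k\sim4q$. Let $G$ be cyclic of order $p_1\cdots p_k$, and let $G_i$ be its subgroup of order $p_i$. For fixed $s>0$ consider the bi-positive function
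\[
x_s=\sum_ic_i\one_{G_i},\qquad c_1=\dots=c_{k-1}=1,\quad c_k=s .
\]
Let $w(s)$ be the probability vector proportional to $(1,\dots,1,4s^2)$.

The $G_i$ overlap in a fraction $O(1/q)$ of their points, and so do their annihilators. Up to $O(q^{-1/2})$ in total variation, the normalized densities $x_s^2$ and $|\F(x_s)|^2$ are therefore mixtures of uniform distributions on disjoint sets. The sets have sizes $(1+o(1))p_i$ and $(1+o(1))|G|/p_i$ respectively, and both mixtures have weights proportional to $c_i^2p_i$. An error $O(q^{-1/2})$ in total variation changes the entropy by $O(q^{-1/2}\log q)$. Hence the Hirschman--Beckner entropy of $x_s/\|x_s\|_2$ is
\begin{equation}\label{ent}
\log|G|+2H(w(s))+o(1).
\end{equation}
The same holds if the coefficients are changed by $o(1)$ and a remainder of relative $2$-norm $O(q^{-1/2})$ is added.

We have $x_s\star x_s=\sum_ic_i^2p_i\one_{G_i}+\sum_{i\ne j}c_ic_j\one_{G_i+G_j}$ and $x_s^2=\sum_ic_i^2\one_{G_i}+O(1)\one_{\{0\}}$. So, with errors measured in the $2$-norm,
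\[
(x_s\star x_s)^2=\sum_ic_i^4p_i^2\one_{G_i}+O(q^2),\qquad x_s^2\star x_s^2=\sum_ic_i^4p_i\one_{G_i}+O(q).
\]
Also $\|x_s\|_1/\|x_s\|_\infty\sim qR(s)$, where $R(s)=\frac{k-1+4s}{k-1+s}$. By \eqref{Bform}, the entropy of $\NB_\lambda(x_s)$ is given by \eqref{ent} with $s$ replaced by
\[
S(s)=4s^4\,\frac{4\lambda+(1-\lambda)R(s)}{\lambda+(1-\lambda)R(s)} .
\]
Now $S(\frac12)=\frac12$ if and only if $2\lambda=(1-\lambda)R(\frac12)$. Since $R(\frac12)$ equals $2$ for $k=2$ and $\frac85$ for $k=3$, we can choose $k$ with $S(\frac12)\ne\frac12$. The continuous function $S$ maps $(0,\infty)$ onto itself, so $S(s)=\frac12$ for some $s\ne\frac12$. As $H(w(\cdot))$ has its unique maximum at $\frac12$, the entropy increases for this $s$ and all large $q$.
\end{proof}

\section{Concluding Remarks}\label{Sec:Remarks}

In \cite{JLW19} the set of $x$ with $B_\lambda^n(x)\to0$ is called the Julia set. For the Ising model it meets the family of Boltzmann weights only at the critical temperature. In general the zero alternative is not exceptional.

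\begin{corollary}
For every $\lambda\in[0,1]$ there is an irreducible subfactor whose Julia set has non-empty interior.
\end{corollary}

\begin{proof}
For $0<\lambda<1$, the open set in Theorem \ref{main3}(2) lies in the Julia set by Theorem \ref{rates}.

For $\lambda=1$, apply Lemma \ref{star} with $\mu=0$, $E=\{0\}$, $\alpha=1$, $M=2$ and all $A_i=\mathbb Z_{m^5}$, and let $\Gamma=S_m\times\{\pm1\}$. The compact set $X^\Gamma$ of invariant elements of $X$ contains $m^2\one_{\{0\}}+\sum\omega_i$. For large $m$ it contains no multiple of a projection, and $F$ maps it into itself with strict inequalities in \eqref{X}. As in Theorem \ref{chaos}, $F$ maps a non-empty open subset of $\PA_{2,+}$ into $X^\Gamma$. By Theorem \ref{rates}, this open set lies in the Julia set.

For $\lambda=0$, use the same subfactor and fix $x\in X^\Gamma$. For all $x'\in\PA_{2,-}$ near $\F(F(x))$, Proposition \ref{known}(3) shows that $\F B_0(x')$ is a positive multiple of an element of $X^\Gamma$, and then so is every $\F B_0^n(x')$.
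\end{proof}

These open sets rely on a symmetry that forces the coordinates $c_i$ to be equal. We do not know whether the Julia set of a group subfactor can have interior points. The cyclic groups in Theorem \ref{main3} are very large and have many prime factors, and we also do not know whether normalized orbits always converge on groups of prime order.

\end{document}
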